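\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathrsfs,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\CE}{CE}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\Tw}{Tw}
\def\Lie{\mathit{lie}}
\def\Ass{\mathit{ass}}
\def\Comm{\mathit{comm}}
\def\ground{\mathbf{k}}
\def\O{\mathscr{O}}
\def\P{\mathscr{P}}
\def\Q{\mathscr{Q}}
\def\fl{\mathfrak{l}}
\def\w{\mathfrak{w}}
\def\eps{\varepsilon}

\begin{document}
\title{Fixed points of operadic twisting and finiteness of Koszul homology}
\author{Claude}
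\date{Autonomous unpublished manuscript}
\begin{abstract}
Chuang and Lazarev proved that the homology of the homotopy Lie and homotopy associative operads does not change when a Maurer-Cartan element is adjoined, or when the differential is then twisted by it. We characterize the operads with these properties. Our main theorem concerns a stronger form of the second property, in which freely adjoined constants are allowed. An operad of finite type has it if and only if it admits a twisting up to quasi-isomorphism and its Koszul homology, as a right module over the homotopy Lie operad, is finite-dimensional in each degree. The Poincar\'e-Birkhoff-Witt property implies this finiteness condition, and we construct an example showing that the converse is false.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\O$ be a differential graded operad receiving a map from the operad $l_\infty$ of homotopy Lie algebras. The master equation then makes sense in $\O$ algebras, and its solutions are called \emph{Maurer-Cartan} (MC) elements. Two further operads arise in this situation. The operad $\O_{\MC}$ governs $\O$ algebras with a chosen MC element, and Willwacher's operad $\Tw\O$ \cite{Wil} acts on such algebras after their differentials have been twisted. Chuang and Lazarev \cite[Theorems 6.8 and 7.6]{CL} proved that the natural maps
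\[
\O\to\O_{\MC},\qquad \Tw\O\to\O
\]
are quasi-isomorphisms when $\O$ is the Lie operad, the associative operad, or the minimal resolution of either. An operad for which the second map is a quasi-isomorphism is now called a \emph{homotopy fixed point} of $\Tw$.

Dolgushev and Willwacher \cite{DW} showed that $\Tw$ is a comonad, and that operads obtained from the Lie operad by a distributive law, such as the Gerstenhaber operad, are homotopy fixed points. Computations for other individual operads can be found in \cite{DSV, DK, DMS}. Laplante-Anfossi, Petr and Shende \cite[Theorem 1.8]{LPS} proposed a general sufficient condition: $\O$ is a $\Tw$-coalgebra and the bracket is not a right zero divisor in $H(\O)$. We will see in Example \ref{syz} that this condition, as stated in the arXiv version of their paper, is not sufficient.

Our purpose is to find the exact range of validity of the theorems of Chuang and Lazarev. These theorems admit a strengthening. If $\O$ is one of their four operads, then twisting also removes any operations that have been freely adjoined to $\O$: the map $\Tw(\O\sqcup\Q)\to\O$ is a quasi-isomorphism for every operad $\Q$. We call $\O$ a \emph{strong fixed point} if twisting removes freely adjoined constants.

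The main result, Theorem \ref{main}, says that an operad $\O$ of finite type is a strong fixed point if and only if two conditions hold. The first is that MC twisting of $l_\infty$ algebras extends to $\O$, up to quasi-isomorphism. The second makes no reference to MC elements: the Koszul complex $\O\circ^{\mathbb L}_{l_\infty}I$ has finite-dimensional homology in each degree. For an operad without differential these conditions say that the operators $[a,-]$ are derivations, and that \emph{every linear strand in the minimal free resolution of the right Lie module $\O$ is finite}. The proof also identifies the first degree in which unwanted homology appears (Theorem \ref{modules}).

The second condition is satisfied when $\O$ is a free right Lie module. By a theorem of Dotsenko and Tamaroff \cite{DT}, this freeness is equivalent to the Poincar\'e-Birkhoff-Witt (PBW) property for enveloping $\O$ algebras of Lie algebras. One might hope that the PBW property is the true criterion. It is not: for operads without differential in which the $[a,-]$ are derivations, both implications
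\[
\text{PBW property}\ \Longrightarrow\ \text{strong fixed point}\ \Longrightarrow\ \text{homotopy fixed point}
\]
are strict. We characterize ordinary homotopy fixed points as well, by the vanishing of certain Ext groups. This is much easier. We show that no bounded range of these groups suffices, and that the Betti numbers of $\O$ do not decide their vanishing.

In Section 2 we attach to a right $l_\infty$ module a family of complexes which interpolates between $\O_{\MC}$ and $\Tw\O$. Section 3 contains the central step, a finiteness criterion for modules over the commutative operad. Section 4 transports it to $l_\infty$ modules by Koszul duality, and Section 5 deduces the main theorem. Section 6 treats operads without differential, and Section 7 constructs a strong fixed point without the PBW property.

\subsection{Notation and conventions}
The ground field $\ground$ has characteristic zero. A vector space carries a parity and, independently, an integer \emph{degree}. Signs are governed by the parity, and differentials are odd of degree $1$. Duals are taken degreewise and written with lower indices. We abbreviate `differential graded' to `dg'. Our reference for operads is \cite{LV}.

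A \emph{collection} is a sequence $M(n)$, $n\geq0$, of dg representations of the symmetric groups $S_n$. Its Schur functor is $M(E)=\bigoplus_nM(n)\otimes_{S_n}E^{\otimes n}$. Composition and tensor product of Schur functors are denoted by $\circ$ and $\otimes$, and $I$ is the unit for $\circ$. We say that $M$ is \emph{of finite type} if $\bigoplus_nH^r(M(n))$ is finite-dimensional for every $r$ and is zero for $r\ll0$.

All operads are augmented, so they are the non-unital operads of \cite{CL} with an identity adjoined. Operations of arity zero are allowed. The operad $l_\infty$ is freely generated by odd symmetric operations $m_n$, $n\geq2$, of degree $1$, with the signs in its differential as in \cite{CL}. Its homology is the shifted Lie operad $\Lie$, and $\Lie(n)$ lies in degree $n-1$. The word \emph{module}, without qualification, means a dg right $l_\infty$ module. A $\mathbb Z/2$-graded operad under $\Lie$ with zero differential and finite-dimensional components is regarded as an operad of finite type by placing its component of arity $n$ in degree $n-1$.

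Commutative algebras denoted by $A$ or $B$ are ungraded and need not have a unit, and homomorphisms need not preserve units. Their operad is $\Comm$. We write $A_+$ for $A$ with a new unit adjoined.

\subsection{The operads $\O_{\MC}$ and $\Tw\O$}
We recall the constructions of \cite[Sections 6 and 7]{CL}. Let $\O$ be a dg operad under $l_\infty$. Let $\O[[x]]$ be the completed operad obtained by freely adjoining an even operation $x$ of arity and degree zero. Put
\[
\mu(x)=\sum_{n\geq2}\frac1{n!}m_n(x,\ldots,x),\qquad
\alpha=\alpha_x=-\sum_{n\geq1}\frac1{n!}m_{n+1}(x,\ldots,x,-).
\]
The operad $\O_{\MC}$ is $\O[[x]]$ with the differential $d$ which extends that of $\O$ by $dx=\mu(x)$. One has $d\alpha+\alpha\circ_1\alpha=0$. The operad $\Tw\O$ is $\O[[x]]$ with the differential
\[
f\mapsto df+\alpha\circ_1f-(-1)^{|f|}\sum_if\circ_i\alpha .
\]
It is an operad under $l_\infty$ by means of $m_n\mapsto m_n^x=\sum_{i\geq0}\frac1{i!}m_{n+i}(x,\ldots,x,-,\ldots,-)$. Setting $x=0$ gives a map $\Tw\O\to\O$ of operads under $l_\infty$.

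\section{MC elements and right modules}
In $\O_{\MC}$ none of the inputs is twisted, and in $\Tw\O$ all of them are. We will need the intermediate cases too. For a module $M$, the collection $M[[x]](n)=\prod_{k\geq0}M(n+k)_{S_k}$ is a dg right module over $(l_\infty)_{\MC}$. Denote its differential by $d$.

\begin{defi}
For $p,q\geq0$ let $M^{p,q}$ be the space $M[[x]](p+q)$ with the differential
\[
f\mapsto df-(-1)^{|f|}\sum_{i>p}f\circ_i\alpha .
\]
We have $M^{p,0}=M(p)\oplus\overline M{}^{p,0}$, where the subcomplex $\overline M{}^{p,0}$ consists of the series vanishing at $x=0$. For $q>0$ put $\overline M{}^{p,q}=M^{p,q}$. The module $M$ is \emph{excisive} if all the complexes $\overline M{}^{p,q}$ are acyclic.
\end{defi}

It is convenient to name the inputs $a_1,\ldots,a_p,b_1,\ldots,b_q$. The differential of $M^{p,q}$ is then obtained from that of $M$ by the Leibniz rule and the formulas
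\begin{equation}\label{rules}
dx=\mu(x),\qquad da_i=0,\qquad db_j=-\alpha(b_j).
\end{equation}
For an operad we have $\O^{n,0}=\O_{\MC}(n)$.

\begin{lem}\label{filt}\
\begin{enumerate}
\item The functor $M\mapsto\overline M{}^{p,q}$ is exact and preserves quasi-isomorphisms.
\item If $H^r(M)=0$ then $H^r(\overline M{}^{p,q})=0$.
\item If the right $\Lie$ module $H(M)$ is excisive then so is $M$.
\end{enumerate}
\end{lem}
\begin{proof}
Exactness is clear. The $x$-adic filtration is complete, and its quotients are the complexes $M(p+q+k)_{S_k}$ with the differential of $M$. If these have no homology in degree $r$, then a primitive of a cocycle of degree $r$ can be constructed order by order in $x$. This proves (2), and (1) follows by taking cones. The first page of the associated spectral sequence is $\overline{H(M)}{}^{p,q}$, so (3) follows from the comparison theorem for complete filtrations.
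\end{proof}

\begin{prop}\label{free}
Every free right $\Lie$ module $X\circ\Lie$ with zero differential is excisive.
\end{prop}
\begin{proof}
The differential raises the number of $x$'s by exactly one, so the completion can be ignored. After a parity shift, (\ref{rules}) describes the free Lie algebra $\fl$ on an odd generator $x$ and generators $a_i,b_j$, with
\[
dx=\tfrac12[x,x],\qquad da_i=0,\qquad db_j=[x,b_j].
\]
The complex $(X\circ\Lie)^{p,q}$ is obtained by evaluating $X$ on the shift of $\fl$ and taking the part multilinear in the $a_i$ and $b_j$. By the K\"unneth formula it is enough to show that the subalgebra generated by the $a_i$ maps quasi-isomorphically to $\fl$. A dg Lie algebra is a natural direct summand of its enveloping algebra, so we may prove this for the free associative algebras instead.

Fix a word in the letters $a_i,b_j$. The monomials obtained from it by inserting powers of $x$ into the gaps, including the two ends, span a direct summand of $U\fl$. This summand is a tensor product of complexes $\ground[x]$, one for each gap. If a gap is not adjacent to any $b_j$, its differential sends $x^k$ to $x^{k+1}$ for odd $k$ and to zero for even $k$, so its homology is spanned by $1$. If the word contains some $b_j$, consider the gap just before the first such letter. Its differential has the additional term $(-1)^kx^{k+1}$. It therefore sends $x^k$ to $x^{k+1}$ for even $k$ and to zero for odd $k$, and this factor is acyclic.
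\end{proof}

\begin{rem}
For $X=I$ and $q=0$ this is essentially the computation of \cite[Theorem 6.8]{CL}. The dg Lie algebra $\fl$ is an instance of the disjoint products used in \cite{BM,LM} to model disconnected spaces.
\end{rem}

The complexes with $q=0$ have a simple homological meaning. Let $\partial^nM$ be the module $k\mapsto M(n+k)$, where $l_\infty$ acts on the last $k$ inputs.

\begin{prop}\label{ext}
For every module $M$ the complex $\overline M{}^{n,0}$ computes $\RHom_{l_\infty}(I,\partial^nM)$.
\end{prop}
\begin{proof}
Since $l_\infty$ is the cobar construction of $\Comm^*$, the twisted composite product $\Comm^*\circ l_\infty$ is a semi-free resolution of $I$ \cite[Section 6.5]{LV}. It has one symmetric generator $e_k$ of degree zero in each arity $k\geq1$. Up to an overall sign, $de_k$ is the sum over $j\geq2$ of all shuffles of $e_{k-j+1}\circ_1m_j$. A map from this resolution to $\partial^nM$ is a sequence of elements $f_k\in M(n+k)^{S_k}$. Sending it to $\sum_k\frac1{k!}f_k(-,\ldots,-,x,\ldots,x)$ identifies the complex of such maps with $\overline M{}^{n,0}$.
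\end{proof}

\section{Modules over the commutative operad}
In this section $N$ is a right $\Comm$ module without differential. Equivalently, $N$ is a contravariant functor on the category of finite sets and surjections. We call $N$ \emph{finite-dimensional} if $\bigoplus_nN(n)$ is.

For a commutative algebra $A$ put $N\langle A\rangle=N\circ_{\Comm}A$. This space is spanned by multilinear equivariant symbols $\nu(u_1,\ldots,u_n)$, with $\nu\in N(n)$ and $u_i\in A$. The relations say that composing $\nu$ with the product has the same effect as multiplying the corresponding entries. If $J\subset A$ is an ideal, then $N\langle A/J\rangle$ is the quotient of $N\langle A\rangle$ by the symbols having an entry in $J$.

For a commutative algebra $A$ and a \emph{unital} commutative algebra $B$ put
\[
\Phi_{A,B}(N)=\ker\big(N\langle A\times B\rangle\to N\langle A\rangle\big).
\]
This is a natural direct summand of $N\langle A\times B\rangle$, so the functor $\Phi_{A,B}$ is right exact.

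\begin{theorem}\label{comm}
Let $N$ be a finitely generated right $\Comm$ module. If $\Phi_{A,B}(N)=0$ for all $A$ and all unital $B$, then $N$ is finite-dimensional.
\end{theorem}

The idea is to regard the inputs of $N$ as points on the affine line. Finite generation bounds the number of distinct points that $N$ can detect at once. If $N$ is infinite-dimensional then it detects a point other than the origin, and a maximal configuration of such points yields a unital factor that $N$ detects too.

\begin{proof}
Let $N$ be generated in arities $\leq n_0$, and suppose that it is infinite-dimensional. Each individual $N(n)$ is finite-dimensional.

Let $P_m$ be the algebra of polynomials in $t,\eps_1,\ldots,\eps_m$ without constant term. Since $P_m$ is a free algebra, the part of $N\langle P_m\rangle$ multilinear in the $\eps_i$ is
\[
G_m=\bigoplus_{k\geq0}N(m+k)_{S_k}.
\]
It is a module over $\ground[t_1,\ldots,t_m]$, where $t_i$ acts by the substitution $\eps_i\mapsto t\eps_i$. Put
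\[
\Delta_l=t_1\cdots t_l\prod_{i<j\leq l}(t_i-t_j).
\]

\emph{Step 1: there is a largest $l\geq1$ such that $G_m[\Delta_l^{-1}]\neq0$ for some $m\geq l$.}
The space $G_m$ is spanned by symbols with at most $n_0$ entries, all of them monomials. If $l>n_0$, then two of the variables $\eps_1,\ldots,\eps_l$, say $\eps_i$ and $\eps_j$, occur in the same entry of such a symbol, and $t_i-t_j$ kills it. Thus $\Delta_l$ acts by zero for $l>n_0$.

Suppose now that $\Delta_1=t_1$ were locally nilpotent on every $G_m$. Then for some $k$ we would have $\nu(t^k\eps_1,\eps_2,\ldots,\eps_n)=0$ for all $\nu\in N(n)$ with $1\leq n\leq n_0$. The composite of $\nu$ with the $(k+1)$-fold product is $S_k$-invariant, and this symbol is its image in the coinvariants. The composite itself would therefore vanish. Hence $N$ would be zero in arities greater than $kn_0$, contrary to our assumption. This proves the claim.

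Fix such $l$ and $m$, and put
\[
R=\ground[t_1,\ldots,t_l,\Delta_l^{-1}],\qquad g(t)=\prod_{i\leq l}(t-t_i),\qquad f(t)=tg(t).
\]
Write $G'_{m'}=G_{m'}[\Delta_l^{-1}]$ for $m'\geq m$, so that $G'_m\neq0$. We have $\Delta_{l+1}=\pm\Delta_lf(t_{l+1})$. By the maximality of $l$ and by symmetry, $f(t_{m+1})$ is locally nilpotent on $G'_{m'}$ for all $m'>m$. Choose $e\geq1$ such that
\begin{equation}\label{nilp}
f(t_{m+1})^{e-1}\gamma=0\ \text{ in }G'_{m'}\quad\text{for all }\gamma\in N(m'),\ m<m'\leq m+n_0 .
\end{equation}
Define a linear map $\pi:N\langle R\otimes P_m\rangle\to G'_m$ by sending $\nu(r_1u_1,\ldots,r_nu_n)$, where $r_i\in R$ and $u_i\in P_m$, to $r_1\cdots r_n$ times the multilinear part of $\nu(u_1,\ldots,u_n)$. This respects the defining relations. Consider the ideal $J=f(t)^eR[t,\eps_1,\ldots,\eps_m]$ of $R\otimes P_m$.

\emph{Step 2: $\pi$ kills every symbol with an entry in $J$.}
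By finite generation, multilinearity and equivariance it suffices to consider a symbol
\[
z=\nu\big(f(t)^et^{k_1}w_1,\,t^{k_2}w_2,\ldots,t^{k_n}w_n\big),\qquad n\leq n_0,
\]
where the $w_i$ are monomials, possibly equal to $1$, whose product is $\eps_1\cdots\eps_m$. Replace $f(t)^et^{k_1}$ by a new variable $\eps_{m+1}$. For each $i\geq2$ with $k_i>0$, replace $t^{k_i}$ by a further new variable. The result is an element $\gamma\in N(m')$ with $m<m'\leq m+n_0$.

Substituting $t$ for all the new variables commutes with $t_1,\ldots,t_l$, and so defines an $R$-linear map $\sigma:G'_{m'}\to G'_m$. Since $f(t)$ is divisible by $t$, we have
\[
\pi(z)=\sigma\big(h\,f(t_{m+1})^{e-1}\gamma\big)
\]
for a polynomial $h\in R[t_{m+1},\ldots,t_{m'}]$. This is zero by (\ref{nilp}).

\emph{Step 3: a unital factor.}
By Step 2 the map $\pi$ factors through $N\langle(R\otimes P_m)/J\rangle$. The elements $t_1,\ldots,t_l$ are invertible in $R$, so $ut^e+vg(t)^e=1$ for some $u,v\in R[t]$. The image $B$ of $t^eR[t,\eps_1,\ldots,\eps_m]$ in $(R\otimes P_m)/J$ is thus an ideal with unit $ut^e$. Hence $(R\otimes P_m)/J=A\times B$ for some $A$.

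Since $\Phi_{A,B}(N)=0$, all symbols with an entry in $B$ vanish. Therefore $\pi$ kills every symbol with an entry divisible by $t^e$. In particular $t_1^eG_m$ maps to zero in $G'_m$. As $t_1$ is invertible on $G'_m$, this gives $G'_m=0$, a contradiction.
\end{proof}

\section{The Koszul complex of a right module}
The \emph{Koszul complex} of a module $M$ is the twisted composite product $K(M)=M\circ\Comm^*$, which computes $M\circ^{\mathbb L}_{l_\infty}I$. Explicitly, $K(M)(n)$ is a direct sum over the partitions of $\{1,\ldots,n\}$, and each summand is a component of $M$ with inputs labelled by the blocks. The differential is that of $M$ plus the sum over all ways to split a block into $j\geq2$ blocks and compose with $m_j$. Koszulness of $\Lie$ gives $H(K(X\circ\Lie))=X$.

The dual collection $C(M)=K(M)^*=M^*\circ\Comm$ is a complex of free right $\Comm$ modules. For a commutative algebra $A$ we get a generalized Harrison complex
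\[
C(M)\langle A\rangle=\bigoplus_nM(n)^*\otimes_{S_n}A^{\otimes n}.
\]
Apart from the differential of $M^*$, its differential multiplies $j\geq2$ entries and applies the transpose of composition with $m_j$. If $A$ is finite-dimensional, the dual complex is $\prod_nM^{**}(n)\otimes_{S_n}(A^*)^{\otimes n}$. There the differential of the variables $A^*$ is given by the master equation $d\tau=\mu(\tau)$ for the canonical element $\tau\in A\otimes A^*$.

The next lemma accounts for the word `excisive', which is chosen by analogy with excision for unital ideals in Hochschild homology \cite{Wod}.

\begin{lem}\label{compare}
For a module $M$ of finite type and an integer $r$ the following are equivalent:
\begin{enumerate}
\item $H^r(\overline M{}^{p,q})=0$ for all $p$ and $q$;
\item $H_r(\Phi_{A,B}C(M))=0$ for all $A$ and all unital $B$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $V$ and $U$ be algebras with zero multiplication and finite bases $v_i$ and $u_j$. The canonical element for $V\times U_+$ is $\tau=\sum v_i\otimes a_i+1\otimes x+\sum u_j\otimes b_j$, and the master equation for it is precisely (\ref{rules}). By naturality, for $V$ and $U$ of any dimension we have
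\[
\Phi_{V,U_+}C(M)=\bigoplus_{p,q}D^{p,q}\otimes_{S_p\times S_q}(V^{\otimes p}\otimes U^{\otimes q}),
\]
where the dual of the complex $D^{p,q}$ is $\overline{M^{**}}{}^{p,q}$. The map $M\to M^{**}$ is a quasi-isomorphism. By Lemma \ref{filt}, condition (1) is therefore equivalent to condition (2) for all pairs of the form $(V,U_+)$.

Assume (2) for these pairs, and let $(A,B)$ be any pair. Filter $\Phi_{A,B_+}C(M)$ by the number of entries that lie in $A\oplus B\subset A\times B_+$. This filtration is increasing, exhaustive and bounded below. The associated graded complex is obtained by replacing the multiplications of $A$ and $B$ by zero, so it has no homology in degree $r$. Hence (2) holds for $(A,B_+)$. A unital algebra $B$ is a retract of $B_+$, so (2) holds for $(A,B)$.
\end{proof}

\begin{lem}\label{finlength}
If $N$ is a finite-dimensional right $\Comm$ module, then the left derived functors $L_i\Phi_{A,B}(N)$ vanish for all $i\geq0$, all $A$ and all unital $B$.
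\end{lem}
\begin{proof}
Filtering by arity, we may assume that $N$ is concentrated in one arity. Place $N$ in degree zero and put $M=N^*\circ\Lie$. This module has finite type, and $C(M)$ is a free resolution of $N$. The claim follows from Proposition \ref{free} and Lemma \ref{compare}.
\end{proof}

\begin{theorem}\label{modules}
For a module $M$ of finite type and an integer $r$ the following are equivalent:
\begin{enumerate}
\item $H^s(\overline M{}^{p,q})=0$ for all $s\leq r$ and all $p,q$;
\item $\bigoplus_nH^s(K(M)(n))$ is finite-dimensional for all $s\leq r$.
\end{enumerate}
In particular, $M$ is excisive if and only if $K(M)$ is of finite type.
\end{theorem}
\begin{proof}
Choose equivariant contractions of the complexes $M(n)^*$ onto their homology, and extend them $\Comm$-linearly to $M^*\circ\Comm$. The remaining part of the differential of $C(M)$ lowers the arity of the factor $M^*$, so the homological perturbation lemma applies. It gives a $\Comm$-linear homotopy equivalence between $C(M)$ and a complex $F$ with underlying module $H(M)^*\circ\Comm$. Since $M$ has finite type, each $F_s$ is a finitely generated free module, and $F_s=0$ for $s\ll0$.

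Sam and Snowden \cite[Section 8.1]{SS} proved that finitely generated contravariant functors from finite sets and surjections to vector spaces are noetherian. Thus the modules $N_s=H_s(F)$ are finitely generated. The module $N_s$ is the aritywise dual of $H^s(K(M))$, so (2) says that $N_s$ is finite-dimensional for $s\leq r$.

Both conditions hold for $r\ll0$. By induction it suffices to prove their equivalence when both are known to hold for $r-1$. Consider the hyperhomology spectral sequence
\[
E^2_{i,s}=L_i\Phi_{A,B}(N_s)\ \Longrightarrow\ H_{i+s}(\Phi_{A,B}F).
\]
The rows with $s<r$ vanish by Lemma \ref{finlength}. Therefore
\[
H_r(\Phi_{A,B}C(M))\cong\Phi_{A,B}(N_r).
\]
By Lemma \ref{compare}, the left side vanishes for all pairs $(A,B)$ exactly when (1) holds. By Theorem \ref{comm} and Lemma \ref{finlength}, the right side vanishes for all pairs exactly when $N_r$ is finite-dimensional.
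\end{proof}

\section{Fixed points of twisting}
Let $\O$ be a dg operad under $l_\infty$. Denote by $\O[[c_1,\ldots,c_s]]$ its completed free extension by \emph{constants}, that is, by closed even operations of arity and degree zero.

\begin{defi}\
\begin{enumerate}
\item The operad $\O$ is a \emph{strong fixed point} if, for every $s\geq0$, the map
\[
\Tw\big(\O[[c_1,\ldots,c_s]]\big)\to\O
\]
which kills $x$ and the $c_i$ is a quasi-isomorphism. The case $s=0$ alone is the definition of a homotopy fixed point.
\item A \emph{twisting} of $\O$ is a section of $\Tw\O\to\O$ in the category of dg operads under $l_\infty$. We say that $\O$ \emph{admits a twisting up to quasi-isomorphism} if a chain of quasi-isomorphisms under $l_\infty$ connects it with an operad that has a twisting.
\end{enumerate}
\end{defi}

Every $\Tw$-coalgebra has a twisting. In particular $\Tw\O$ always has one, given by the comultiplication of \cite{DW}.

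Let $\widetilde\O^{p,q}$ be the complex obtained from $\O^{p,q}$ by adding the term $\alpha\circ_1f$ to the differential of $f$. Then
\[
\Tw\big(\O[[c_1,\ldots,c_s]]\big)(q)=\prod_{p\geq0}\widetilde\O^{p,q}\otimes_{S_p}(\ground^s)^{\otimes p}.
\]
So $\O$ is a homotopy fixed point when the projections $\widetilde\O^{0,q}\to\O(q)$ are quasi-isomorphisms. It is a strong fixed point when, in addition, $\widetilde\O^{p,q}$ is acyclic for all $p>0$. The $x$-adic filtration shows that both properties are invariant under quasi-isomorphisms of operads under $l_\infty$.

The following lemma is an application of the twisting automorphism of \cite[Theorem 4.7]{CL}. For $\Tw$-coalgebras, the isomorphism $\O_{\MC}\cong\Tw\O$ in its proof appears in \cite[Corollary 5.7]{LPS}.

\begin{lem}\label{swap}
Suppose that $\O$ has a twisting. Then $\O$ is a homotopy fixed point if and only if all $\overline\O{}^{n,0}$ are acyclic, and it is a strong fixed point if and only if it is excisive.
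\end{lem}
\begin{proof}
Extend the twisting $\O\to\O[[x]]$ to a continuous endomorphism $\tw$ of $\O[[x]]$ by $\tw(x)=-x$. It acts by $\pm1$ on each quotient of the $x$-adic filtration, so it is bijective. Since $\tw(m_n)=m_n^x$, the binomial formula gives
\[
\tw(\mu(x))=\sum_{n\geq2}\frac{n-1}{n!}m_n(x,\ldots,x)=-\mu(x)-\alpha(x),\qquad\tw(\alpha)=-\alpha.
\]
By the first identity, $\tw$ is an isomorphism of dg operads $\O_{\MC}\to\Tw\O$. By the second, twisting an input in the source corresponds to removing the twist from that input in the target. After reordering the inputs we get isomorphisms $\O^{q,p}\cong\widetilde\O^{p,q}$. For $p=0$ they commute with the projections to $\O(q)$. Both claims follow.
\end{proof}

\begin{theorem}\label{main}
Let $\O$ be a dg operad under $l_\infty$.
\begin{enumerate}
\item Suppose that $\O$ is of finite type. Then $\O$ is a strong fixed point if and only if it admits a twisting up to quasi-isomorphism and $K(\O)$ is of finite type.
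\item Suppose that $\O$ and $K(\O)$ are of finite type, or that $H(\O)$ is a free right $\Lie$ module. Then $\O\to\O_{\MC}$ is a quasi-isomorphism and $\Tw\O$ is a strong fixed point.
\item In general, $\O\to\O_{\MC}$ is a quasi-isomorphism if and only if $\RHom_{l_\infty}(I,\partial^n\O)$ is acyclic for all $n\geq0$. The operad $\O$ is a homotopy fixed point if and only if this condition holds and $\O$ admits a twisting up to quasi-isomorphism.
\end{enumerate}
\end{theorem}
\begin{proof}
A homotopy fixed point is quasi-isomorphic to $\Tw\O$, which has a twisting. All the conditions involved are invariant under quasi-isomorphisms. Hence (1) follows from Lemma \ref{swap} and Theorem \ref{modules}, and (3) follows from Lemma \ref{swap} and Proposition \ref{ext}.

Under either hypothesis of (2) the module $\O$ is excisive, by Theorem \ref{modules} or by Proposition \ref{free} and Lemma \ref{filt}. This gives the first assertion. For the second, by Lemma \ref{swap}, it suffices to show that $\P=\Tw\O$ is excisive.

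Denote by $y$ the MC element adjoined to $\P$, so that the underlying space of $\P^{p,q}$ is $\O[[x,y]](p+q)$. The differential of $\P$ twists all inputs by $\alpha_x$, including those occupied by $y$. Thus the total differential of $y$, as a variable of $\O[[x,y]]$, is
\[
-\alpha_x(y)+\sum_{n\geq2}\frac1{n!}m_n^x(y,\ldots,y)=\mu(x+y)-\mu(x).
\]
In the same way the total differential of $b_j$ is $-\alpha_{x+y}(b_j)$. Pass to the variables $x$ and $z=x+y$. The differential of $\P^{p,q}$ is then the sum of the differential of $\O$, the operator $\alpha_x\circ_1-$, and the derivation
\[
x\mapsto\mu(x),\qquad z\mapsto\mu(z),\qquad a_i\mapsto-\alpha_x(a_i),\qquad b_j\mapsto-\alpha_z(b_j).
\]
Filter by powers of $x$ in these variables. The filtration is complete, and its $k$th quotient is $(\O^{p+k,q})_{S_k}$, with $z$ in the role of the MC element. For $q>0$ this quotient is acyclic. For $q=0$ it is quasi-isomorphic to its subcomplex $\O(p+k)_{S_k}$, which is the $k$th quotient of the subcomplex $\P(p)\subset\P^{p,0}$ of series in $x$ alone. Hence $\P$ is excisive.
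\end{proof}

\section{Operads with vanishing differential}\label{secgraded}
From now on we undo the operadic suspension. Thus $\Lie$ is the usual Lie operad, $x$ is odd, and (\ref{rules}) becomes $dx=\frac12[x,x]$, $da_i=0$, $db_j=[x,b_j]$. A cochain complex $M$ of ordinary right $\Lie$ modules is a module in the earlier sense, with $M^i(n)$ in degree $i+n-1$. We refer to $i$ as the \emph{cochain degree}.

\subsection{Linear strands}
Let $M$ be a right $\Lie$ module with zero differential and finite-dimensional components, placed in cochain degree zero. It has a minimal free resolution
\[
\cdots\to X_1\circ\Lie\to X_0\circ\Lie\to M.
\]
The $r$th \emph{linear strand} of this resolution consists of the spaces $X_i(r+i)$, $i\geq0$. It is \emph{finite} if almost all of them vanish. Applying $K$ to the resolution identifies $H^{r-1}(K(M))$ with the $r$th strand, up to the signs coming from the suspension. So $K(M)$ is of finite type exactly when all the strands are finite. This is an operadic form of the relation between linear strands and Koszul duality familiar from \cite{EFS}.

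\begin{cor}\label{graded}
Let $\O$ be an operad under $\Lie$ with zero differential and finite-dimensional components. The following are equivalent:
\begin{enumerate}
\item $\O$ is a strong fixed point;
\item the operator $[a,-]$ is a derivation of every operation of $\O$, and all linear strands of the right $\Lie$ module $\O$ are finite;
\item for every dg operad $\Q$, the projection $\Tw(\O\sqcup\Q)\to\O$ is a quasi-isomorphism.
\end{enumerate}
\end{cor}
\begin{proof}
The differential of $\Tw\O$ raises the number of $x$'s by exactly one. So if $\Tw\O\to\O$ is a quasi-isomorphism, every element of $\O$ is closed in $\Tw\O$. This is the derivation condition. Conversely, that condition makes the inclusion $\O\subset\Tw\O$ a twisting. Thus (1) and (2) are equivalent by Theorem \ref{main}. If (3) holds, take $\Q$ to be spanned by the identity and $p$ constants. Then $\widetilde\O^{p,q}$ is a direct summand of $\Tw(\O\sqcup\Q)(q)$, and (1) follows.

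Now assume (1). By the $x$-adic spectral sequence it suffices to prove (3) when $\Q$ has zero differential, and then completions can be ignored. Let $E$ be spanned by $x,b_1,\ldots,b_n$. The description of the coproduct by alternating trees gives
\[
(\O\sqcup\Q)(E)=\O(E\oplus Y),
\]
where $Y$ is spanned by the expressions whose outermost operation lies in the augmentation ideal of $\Q$. The derivation (\ref{rules}) preserves $Y$. So the complex $\Tw(\O\sqcup\Q)(n)$ splits according to the number $p$ of entries from $Y$. The summand with $p=0$ is $\Tw\O(n)$. A summand with $p>0$ is a direct sum of complexes $\widetilde\O^{p,q}\otimes_{S_p}Y'$, where $Y'$ is the part of $Y^{\otimes p}$ that is multilinear in a given set of $n-q$ variables $b_j$ and does not involve the others. These complexes are acyclic by (1).
\end{proof}

\begin{rem}
By the $x$-adic spectral sequence, (1) and (3) also hold for any dg operad under $l_\infty$ whose homology satisfies (2). Since $\Lie$ and $\Ass\cong\Comm\circ\Lie$ are free right modules, we recover \cite[Theorems 6.8 and 7.6]{CL} in a stronger form. The distributive-law operads of \cite{DW} are free right modules by construction, so they are strong fixed points by Proposition \ref{free} and Lemma \ref{swap}. As an instance of (3), the operad of Lie-admissible algebras is the coproduct of $\Lie$ with the free operad on a commutative product, and so its twisted operad has homology $\Lie$.
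\end{rem}

\subsection{Ordinary homotopy fixed points}
Any right $\Lie$ module $M$ carries a compatible left action
\[
[a,\nu(a_1,\ldots,a_n)]=\sum_i\nu(a_1,\ldots,[a,a_i],\ldots,a_n).
\]
This is the action of a Lie algebra $\mathfrak g$ on $M\circ_{\Lie}\mathfrak g$ by inner derivations. We may therefore form the square-zero extension $\Lie\ltimes M$. It satisfies the derivation condition, and its inclusion into its twisted operad makes it a $\Tw$-coalgebra. By Lemma \ref{swap}, $\Lie\ltimes M$ is a homotopy fixed point if and only if all $\overline M{}^{n,0}$ are acyclic, and it is a strong fixed point if and only if $M$ is excisive.

For an operad $\O$ with zero differential, Proposition \ref{ext} says that the homology of $\O_{\MC}(n)$ involving $j+1$ copies of $x$ is $\Ext^j_{\Lie}(I,\partial^n\O)$. No bounded range of $j$ is enough to test acyclicity.

\begin{example}\label{syz}
The minimal free resolution of $I$ is the Chevalley-Eilenberg complex $\cdots\to\Lambda^2\Lie\to\Lie$. Let $\Omega_k$, $k\geq1$, be its $k$th syzygy module, so that $\Omega_1$ is the part of $\Lie$ in arities $\geq2$. The complex $\overline I{}^{n,0}$ is spanned by $x$ for $n=0$ and is zero otherwise. By Proposition \ref{free} and long exact sequences, the complexes $\overline\Omega{}_k^{n,0}$ have a single homology class in total. It occurs for $n=0$ and involves $k+1$ copies of $x$. Hence $\O=\Lie\ltimes\Omega_k$ is not a homotopy fixed point, although $\Ext^j_{\Lie}(I,\partial^n\O)=0$ for all $n$ and all $j\neq k$.

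The vanishing of $\Ext^0$ says exactly that $\nu\circ_1[-,-]=0$ implies $\nu=0$. These operads therefore satisfy both hypotheses of \cite[Theorem 1.8]{LPS}, but not its conclusion. For $k=1$ the failure can be seen directly: $\O(0)=0$, whereas $\Tw\O(0)$ is three-dimensional, spanned by $x$ and two copies of $[x,x]$.
\end{example}

\begin{example}\label{weak}
Let $M_1$ be the cokernel of the Chevalley-Eilenberg differential with adjoint coefficients $\Lambda^2\Lie\otimes\Lie\to\Lie\otimes\Lie$. If $\fl$ is the free Lie algebra on $E$, the augmentation ideal $\overline U\fl=E\otimes U\fl$ is a free right $U\fl$-module, resolved by $\Lambda^{\geq1}\fl\otimes U\fl$. Consequently
\[
M_1(E)=\overline U\fl\otimes_{U\fl}\fl=E\otimes\fl,
\]
and the modules $\Lambda^{i+1}\Lie\otimes\Lie$, $i\geq0$, form the minimal free resolution of $M_1$. This resolution is a single infinite strand, so $M_1$ is not excisive.

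Now let $E$ be spanned by $x,a_1,\ldots,a_n$. The summands $a_i\otimes\fl$ of $M_1(E)$ are subcomplexes whose homology does not involve $x$, by the proof of Proposition \ref{free}. On the remaining summand we have
\[
d(x\otimes u)=x^2\otimes u-x\otimes du=-x\otimes(du-[x,u]).
\]
Its multilinear part is thus a shift of $\widetilde{\Lie}{}^{n,0}$, which is acyclic because $\Lie$ is a strong fixed point and $\Lie(0)=0$. So $\Lie\ltimes M_1$ is a homotopy fixed point which is not strong.

Exterior multiplication maps the resolution of $M_1$ onto the resolution $\Lambda^{i+2}\Lie$ of $\Omega_1$, and it is induced by split surjections of the generators. Its kernel is therefore a minimal free resolution of $M'=\ker(M_1\to\Omega_1)$. Thus $M_2=M'\oplus\Omega_1$ has the same spaces $X_i(n)$ as $M_1$, even as representations of $S_n$. But $\Lie\ltimes M_2$ is not a homotopy fixed point, by Example \ref{syz}. Hence no criterion in terms of the spaces $X_i(n)$, like that of Corollary \ref{graded}, can characterize ordinary homotopy fixed points.
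\end{example}

\section{A strong fixed point without the PBW property}
It remains to show that the finiteness of the linear strands in Corollary \ref{graded} cannot be replaced by freeness. We start from a module attached to a Lie algebra satisfying a polynomial identity, and make it excisive by a bar construction. This imitates the passage from a space to the homotopy fibre of its plus construction, cf.~\cite{Dro}.

\begin{theorem}\label{nonfree}
There exists an operad under $\Lie$, with zero differential and finite-dimensional components, which is a strong fixed point but is not a free right $\Lie$ module.
\end{theorem}

Let $\w=\ground[t]\partial_t$ be the Lie algebra of polynomial vector fields on the line, and give $t^{k+1}\partial_t$ the weight $k\geq-1$. Let $\w^\vee$ be the direct sum of the duals of the weight spaces. All weight spaces of $(\w^\vee)^{\otimes n}$ are finite-dimensional. For $n\geq0$ put
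\[
M(n)=(\w^\vee)^{\otimes n},\qquad F(n)=\Lambda\w^\vee\otimes M(n),
\]
where $F(n)$ is the Chevalley-Eilenberg cochain complex of $\w$ with coefficients in $M(n)$. Substituting brackets into multilinear forms makes $M$ a right $\Lie$ module and $F$ a complex of such modules. Their Schur functors are $S(\w^\vee\otimes E)$ and $\Lambda\w^\vee\otimes S(\w^\vee\otimes E)$, so both are commutative algebras in the category of modules.

We have algebra maps $F\to M$, killing $\Lambda^{>0}\w^\vee$, and $F\to\ground$, with kernel $\overline F$. Form the two-sided bar construction
\[
T=\operatorname{Bar}(M,F,\ground)=\bigoplus_{j\geq0}M\otimes\overline F[1]^{\otimes j}.
\]
It is a complex of right $\Lie$ modules, with an additional grading by weight.

\begin{lem}\label{bar}
With superscripts denoting cochain degree, the following statements hold.
\begin{enumerate}
\item $H^i(T)=0$ for $i<0$, and the map $M\to H^0(T)$ is injective.
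\item All weight spaces of $H^i(T)(n)$ are finite-dimensional.
\item $T$ is excisive.
\end{enumerate}
\end{lem}
\begin{proof}
For $n\geq1$ the element $\partial_t$ acts on $\w^{\otimes n}\cong\ground[t_1,\ldots,t_n]$ by the surjective operator $\sum\partial/\partial t_i$. Hence $H^0(F)(n)=0$ for $n\geq1$. The case $n=1$ shows that $\w$ is perfect, so also $H^1(F)(0)=0$. Thus $H^i(\overline F[1])(n)$ vanishes unless $i\geq0$ and $i+n\geq1$.

Let $T_j\subset T$ be the subcomplex of terms with at most $j$ factors $\overline F[1]$. By the K\"unneth formula,
\begin{equation}\label{conn}
H^i(T/T_j)(n)=0\quad\text{unless }i\geq0\text{ and }i+n>j.
\end{equation}
Since $T_0=M$, this proves (1). It also shows that $H^i(T)(n)$ is a quotient of $H^i(T_j)(n)$ for large $j$. The weight spaces of $T_j^i(n)$ are finite-dimensional, which proves (2).

For (3), we first remove the completion. By (\ref{conn}) and Lemma \ref{filt}, the map $\overline T{}_j^{p,q}\to\overline T{}^{p,q}$ is an isomorphism on homology in any given degree once $j$ is large. The complex $T_j$ lies in cochain degrees $\geq-j$, so only finitely many powers of $x$ contribute to each degree of $\overline T{}_j^{p,q}$. Passing to the union over $j$, we see that the homology of $\overline T{}^{p,q}$ can be computed with polynomials in $x$ in place of power series.

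For a finite-dimensional commutative algebra $A$, let $\CE(A)=\Lambda(\w^\vee\otimes A^*)$ be the Chevalley-Eilenberg cochain algebra of $\w\otimes A$. Evaluate our Schur functors on the odd variables $A^*$, with the differential given by the master equation for the canonical element. Then $M$ gives $\CE(A)$. Since $\w\otimes A_+=\w\ltimes(\w\otimes A)$, the module $F$ gives $\CE(A_+)$. Therefore $T$ gives
\[
T_A=\CE(A)\otimes^{\mathbb L}_{\CE(A_+)}\ground .
\]
If $B$ is finite-dimensional and unital, then $(A\times B)_+\cong A_+\times B$, compatibly with the inclusions of $A\times B$. Hence
\[
T_{A\times B}\simeq T_A\otimes\big(\CE(B)\otimes^{\mathbb L}_{\CE(B)}\ground\big),
\]
and the natural map $T_A\to T_{A\times B}$ is a quasi-isomorphism. Take $A=V$ and $B=U_+$ as in Lemma \ref{compare}, with $\dim V=p$ and $\dim U=q$. Passing to multilinear parts shows that $\overline T{}^{p,q}$ is acyclic.
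\end{proof}

\begin{proof}[Proof of Theorem \ref{nonfree}]
Let $T'$ be the weight zero summand of $T$. It is excisive by Lemma \ref{bar}. There is a quasi-isomorphism $P\to T'$ in which every $P^i$ is a free right $\Lie$ module with finite-dimensional components. Indeed, suppose that generators of arity $<n$ have been chosen so that the map is a quasi-isomorphism in those arities. Adjoin, as generators of arity $n$, a copy of the homology of the mapping cone in arity $n$, lifted equivariantly to cocycles. This makes the cone acyclic in arity $n$ and does not change it in lower arities. The new generators are finite-dimensional in each cochain degree, by Lemma \ref{bar}(2) and induction.

Put $Z=P^0/dP^{-1}$. By Lemma \ref{bar}(1) the complex $Z\to P^1\to P^2\to\cdots$ is quasi-isomorphic to $T'$, so it is excisive. Its subcomplex $P^{\geq1}$ is excisive by Proposition \ref{free}, because $P^i$ lies in degrees $\geq i-1$ and the filtration by $i$ is therefore finite in each degree. It follows that $Z$ is excisive. Thus $\O=\Lie\ltimes Z$ is a strong fixed point with finite-dimensional components.

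The module $Z$ contains $H^0(T')$, and hence the weight zero part of $M$. Let $\xi\in Z(1)$ be a nonzero element of weight zero in $M(1)=\w^\vee$. Consider the nonzero element
\[
\mathrm{St}=\sum_{\sigma\in S_4}\operatorname{sgn}(\sigma)\,[a_{\sigma(1)},[a_{\sigma(2)},[a_{\sigma(3)},[a_{\sigma(4)},a_5]]]]\in\Lie(5).
\]
It is a classical identity of $\w$. Indeed, on vector fields it is a differential polynomial of total order $4$ which is alternating in four arguments, and a nonzero such polynomial has order at least $0+1+2+3$. So $\xi\circ_1\mathrm{St}=0$. In a free right $\Lie$ module, every nonzero element of arity one generates a copy of $\Lie$. Hence $\O$ is not free.
\end{proof}

\end{document}
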